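\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[top=2.5cm,bottom=2.5cm,left=2.5cm,right=2.5cm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{Lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ZZ}{\mathcal{Z}}
\newcommand{\dist}{\operatorname{dist}}
\title{Switch-connectivity of perfect matchings\\ in vertex-transitive lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An {\em $\ell$-switch} changes a perfect matching along an alternating cycle of length at most $\ell$. On a large $d$-dimensional torus, switches of bounded length preserve $d$ winding parities. It is a standard expectation in the theory of dimer models that on a non-bipartite lattice they preserve nothing else, but proofs have been available only for particular, mostly planar, lattices. We prove this for every non-bipartite vertex-transitive periodic graph of every dimension $d\geq2$. For a suitable constant $\ell$, the perfect matchings of each large torus of even order fall into exactly $2^d$ classes under $\ell$-switches, and the diameter of each class is linear in the number of vertices.
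\end{abstract}

\section{Introduction}

All graphs below are simple and locally finite, but they may be infinite. We write $B(v,r)$ for the set of vertices at distance at most $r$ from $v$, and $c_0(G)$ for the number of finite components of odd order of $G$. A vertex not covered by a matching is {\em exposed}. Sets of edges are added modulo 2. An edge-set is {\em even} ({\em odd}) if every vertex of the graph is incident with an even (odd) number of its edges; thus perfect matchings are odd. The finite even sets form the cycle space $\ZZ(G)$, and $\ZZ_t(G)$ denotes the subspace spanned by the cycles of length at most $t$.

If $M$ is a perfect matching and $C$ is an $M$-alternating cycle of length at most $\ell$, then the passage from $M$ to $M+C$ is an {\em $\ell$-switch}. Two perfect matchings lie in the same {\em $\ell$-class} if finitely many $\ell$-switches lead from one to the other. The least number of switches needed is their distance.

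For bipartite planar lattices, the classes are described by height functions \cite{Thurston}. For non-bipartite ones, Kenyon and R\'emila \cite{KR} showed that short switches suffice in simply connected regions of the triangular lattice. Hartarsky, Lichev and Toninelli \cite{HLT} showed that lengths 4 and 6 suffice in parallelograms, and R{\o}ising and Zhang \cite{RZ} treated finite sections of the Archimedean lattices. On the kagome lattice and its relatives, the perfect matchings are in explicit bijection with an affine space over $\Z_2$, which determines the classes \cite{MSP}. Work in higher dimensions has concentrated on the bipartite grid \cite{CSW,FKMS,HLT}.

The classes are also the ground states of the quantum dimer model of Rokhsar and Kivelson \cite{RK}. In that theory it is expected that, on a non-bipartite lattice such as the triangular or the face-centred cubic one, local switches preserve only the winding parities around a torus \cite{MR,MS}. This leads to the following problem: is there a constant $\ell$ for which every large $d$-dimensional torus of even order has exactly $2^d$ $\ell$-classes? We know of no earlier result for a general class of lattices, nor for the face-centred cubic lattice itself.

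Our starting point is the proof of the following theorem.

\begin{thm}[\cite{ZS}]\label{zs}
Let $G$ be a finite connected vertex-transitive graph of odd order at least 5 other than a cycle. Then $G-X$ has a perfect matching for every set $X$ of three vertices.
\end{thm}

Zhang and Sun rule out a Tutte barrier in two ways. Conditional edge-connectivity restricts the nontrivial components, and a count of shortest odd cycles restricts the singletons. We use the same two devices to obtain a surplus in Tutte's condition that is proportional to the size of the barrier. Barriers enter through the Tutte--Berge theorem, in the following form.

\begin{Lemma}[\cite{LP}]\label{tb}
Let $M$ be a matching of a finite graph $H$ with no augmenting path. Then there is a set $X$ of covered vertices such that the partners of the vertices of $X$, together with the exposed vertices, lie in pairwise distinct odd components of $H-X$.
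\end{Lemma}

A {\em vertex-transitive lattice} is a connected vertex-transitive graph $G$ that has one end, has subexponential growth (that is, $|B(v,r)|^{1/r}\to1$), and satisfies $\ZZ(G)=\ZZ_t(G)$ for some $t$. A connected graph is {\em $d$-periodic} if $\Z^d$ acts on it by automorphisms, freely and with finitely many orbits. Every vertex-transitive $d$-periodic graph with $d\geq2$ is a lattice. So is every Cayley graph of a finitely generated virtually nilpotent group that is not virtually cyclic. An {\em $L$-model} of $G$ is a graph in which every rooted induced ball of radius $L$ is isomorphic to that of $G$.

We determine the classes in all models of a non-bipartite lattice.

\begin{thm}\label{main}
Let $G$ be a non-bipartite vertex-transitive lattice with $\ZZ(G)=\ZZ_t(G)$. There are integers $\ell$ and $L$ such that the following holds for every $L$-model $H$ of $G$.

(a) Two perfect matchings $M$ and $M'$ of $H$ lie in the same $\ell$-class if and only if $M+M'\in\ZZ_t(H)$. If $M+M'$ is a sum of $m$ cycles of length at most $t$, then their distance is at most $\ell m$.

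(b) If $H$ is connected and has finite even order $n$, then it has exactly $2^b$ $\ell$-classes, where $b=\dim\ZZ(H)/\ZZ_t(H)$. Each class has diameter between $n/\ell^2$ and $\ell^2n$.
\end{thm}

Taking $H=G$, we see that any two perfect matchings of $G$ with finite difference are joined by $\ell$-switches. Taking tori, we solve the problem above.

\begin{cor}\label{tori}
Let $G$ be a non-bipartite vertex-transitive $d$-periodic graph with $d\geq2$. There is an integer $\ell$ such that, for all large $q$, the torus $G/q\Z^d$ has exactly $2^d$ $\ell$-classes whenever its order is even. Each class has diameter $\Theta(q^d)$.
\end{cor}

This covers the seven non-bipartite Archimedean lattices, the face-centred cubic, hexagonal close-packed and pyrochlore lattices, and all non-bipartite Cayley graphs of $\Z^d$. Non-bipartiteness is needed: on tori of the ordinary grid, switches preserve an integer flux that takes unboundedly many values. Our $\ell$ is far from optimal, and we do not treat regions with a free boundary.

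The proof also has a consequence in Borel combinatorics. For abelian groups it is contained in \cite{Weilacher}.

\begin{cor}\label{borel}
Let $\Gamma$ be a finitely generated virtually nilpotent group that is not virtually cyclic. For every finite generating set with a non-bipartite Cayley graph, the Schreier graph of every free Borel action of $\Gamma$ has a Borel perfect matching.
\end{cor}

Section 2 derives the surplus from edge-connectivity. Section 3 uses it to create, move and remove exposed vertices by local changes. Section 4 builds a local retraction from odd edge-sets onto perfect matchings and deduces Theorem \ref{main} and its corollaries.

\section{Edge-cuts of vertex-transitive lattices}

From now on, $G$ and $t\geq3$ are as in Theorem \ref{main}. Let $k$ be the degree of $G$ and $g$ the length of its shortest odd cycles. Since $G$ has one end, $k\geq3$. For $S\subseteq V(G)$, let $\nabla(S)$ be the set of edges with exactly one end in $S$, and let $d(S)=|\nabla(S)|$.

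The theorems of Mader \cite{Mader} and Tindell \cite{Tindell} on minimum edge-cuts have the following infinite version.

\begin{Lemma}[{\cite[Section 2]{CL}}]\label{cuts}
In an infinite connected vertex-transitive graph of degree $k\geq3$, every finite non-empty set $S$ satisfies $d(S)\geq k$. If equality holds for some finite $S$ with $|S|\geq2$, then every vertex lies in a unique clique of size $k$.
\end{Lemma}

Suitable weights remove the exceptional case. For a function $x$ on the edges, write $x(F)=\sum_{e\in F}x(e)$. Put $\delta=1/(2k(k+1))$.

\begin{Lemma}\label{weights}
There is a function $x:E(G)\to[\delta,1]$ such that $x(\nabla(v))=1$ for every vertex $v$, and $x(\nabla(S))\geq1+\delta d(S)$ for every finite set $S$ with $|S|\geq2$.
\end{Lemma}
\begin{proof}
If all these sets have $d(S)\geq k+1$, take $x=1/k$. Otherwise, by Lemma \ref{cuts}, $V(G)$ is partitioned into cliques of size $k$, and the edges between different cliques form a perfect matching $F$. Let $a=1/(2(k+1))$ and $x=(1-a)/k+a\mathbf{1}_F$. Then $x\geq\delta$ and $x(\nabla(v))=1$. If $d(S)\geq k+1$, then
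$$x(\nabla(S))-1\geq d(S)\Big(\frac{1-a}{k}-\frac1{k+1}\Big)=\delta d(S).$$

Now let $d(S)=k$ and $|S|\geq2$. Suppose that one of the cliques, say $A$, has $j=|S\cap A|$ with $0<j<k$. Then $\nabla(S)$ has $j(k-j)\geq k-1$ edges inside $A$, and so at most one other edge. Hence $k\leq d(S\cup A)\leq1+(k-j)$, which gives $j=1$. But then $S\setminus A$ is non-empty and $d(S\setminus A)\leq2<k$, contrary to Lemma \ref{cuts}. So $\nabla(S)\subseteq F$, and $x(\nabla(S))=1+(k-1)a\geq1+\delta k$.
\end{proof}

We now combine this with the odd-cycle count of \cite{ZS}. Conditions of Hall and Tutte with a linear surplus were used for non-amenable graphs by Marks and Unger \cite{MU} and by Kastner and Lyons \cite{KL}. Their surplus comes from expansion, whereas ours comes from odd cycles. Put $\varepsilon=\delta/g$.

\begin{thm}\label{surplus}
Every finite set $Y\subseteq V(G)$ satisfies
$$c_0(G-Y)\leq(1-\varepsilon)\max\{|Y|,2\}-1.$$
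\end{thm}
\begin{proof}
If $Y=\{y\}$, a finite component $C$ of $G-Y$ would receive all $k$ edges at $y$ by Lemma \ref{cuts}, and $C\cup\{y\}$ would be a component of $G$. So $c_0(G-Y)=0$ when $|Y|\leq1$. Assume that $|Y|\geq2$.

Call an edge {\em bad} if it has an end in $Y$ and neither of its ends is a singleton component of $G-Y$. Let $\beta$ be the number of bad edges. A cycle that meets $Y$ and has no bad edge alternates between $Y$ and singletons, so it has even length. By transitivity, all vertices lie on the same number $q>0$ of cycles of length $g$. At least $q|Y|/g$ of these cycles meet $Y$. Each of them contains a bad edge, and each edge lies on at most $q$ of them. Therefore $\beta\geq|Y|/g$.

Let $W$ be the vertex-set of the infinite component of $G-Y$. With $x$ as in Lemma \ref{weights},
$$|Y|=2x(E(G[Y]))+x(\nabla(W))+\sum_Cx(\nabla(C)),$$
where $C$ runs over the finite components of $G-Y$. A singleton contributes 1, and any other $C$ contributes at least $1+\delta d(C)$. The complement of $W$ is finite and contains $Y$, so $x(\nabla(W))\geq1+\delta d(W)$. Each edge inside $Y$ contributes at least $\delta$. Thus
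$$|Y|\geq c_0(G-Y)+1+\delta\beta\geq c_0(G-Y)+1+\varepsilon|Y|.\qedhere$$
\end{proof}

We also need the fact that minimal cuts are coarsely connected. It is due to Babson and Benjamini \cite{BB}; the short argument is Tim\'ar's.

\begin{Lemma}[\cite{BB,Timar}]\label{shell}
Let $F$ be a finite non-empty set such that $G[F]$ and $G-F$ are connected. Let $\Sigma$ be the set of vertices within distance $t$ of some vertex of $F$ that has a neighbor outside $F$. Then $G[\Sigma]$ is connected.
\end{Lemma}
\begin{proof}
Otherwise $\nabla(F)$ splits into non-empty parts $D_1$ and $D_2$ such that no cycle of length at most $t$ meets both. Each such cycle has an even number of edges in $\nabla(F)$, and hence in $D_1$. Since $\ZZ(G)=\ZZ_t(G)$, every cycle has an even number of edges in $D_1$. But both sides of the cut are connected, so some cycle meets $\nabla(F)$ in exactly one edge of $D_1$ and one edge of $D_2$, a contradiction.
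\end{proof}

\section{Some useful lemmas}

The first lemma finds a short augmenting path near any two close exposed vertices. Nothing is assumed about the matching.

\begin{Lemma}\label{aug}
For every $r$ there is an integer $R(r)\geq r$ with the following property. Let $M$ be a matching of $G$, let $o$ be a vertex, and let $Z\subseteq B(o,r)$ be a set of at most two exposed vertices. If $B(o,r)\setminus Z$ contains two exposed vertices, then $B(o,R(r))\setminus Z$ contains an $M$-augmenting path.
\end{Lemma}
\begin{proof}
Put $j_i=r+(i+1)(2t+1)$ and $\eta=\varepsilon/(k+1)$. By subexponential growth we can choose $m$ with
\begin{equation}\label{growth}
2(1+\eta)^m>2+|B(o,j_m)|.
\end{equation}
For $0\leq i<m$, let $F_i$ be the complement of the unique infinite component of $G-B(o,j_i)$. Lemma \ref{shell} applies to $F_i$ and gives a connected set $\Sigma_i$ containing both ends of every edge of $\nabla(F_i)$. A vertex of $F_i$ with a neighbor outside $F_i$ has distance exactly $j_i$ from $o$, so
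$$\Sigma_i\subseteq B(o,j_i+t)\setminus B(o,j_i-t-1).$$
Thus the sets $\Sigma_i$ are disjoint from each other and from $B(o,r)$, and $\Sigma_h\subseteq F_i$ for $h<i$. Choose $R=R(r)$ so that $B(o,R-1)$ contains all $F_i$ and $\Sigma_i$. By transitivity, $R$ does not depend on $o$.

Let $H_0$ be obtained from $G[B(o,R)]$ by deleting $Z$ and all vertices matched to a vertex outside $B(o,R)$. It contains $B(o,R-1)\setminus Z$. A vertex of $H_0$ is exposed by $M\cap E(H_0)$ exactly when it is exposed by $M$. Suppose that $H_0$ has no augmenting path, and take $X\subseteq V(H_0)$ as in Lemma \ref{tb}. Put $X_i=X\cap F_i$ and $\sigma_i=|X\cap\Sigma_i|$.

Fix $i$. Consider two exposed vertices of $B(o,r)\setminus Z$ and the partners of the vertices of $X_i\setminus\Sigma_i$. All of them lie in $F_i$. They belong to at least $|X_i|-\sigma_i+2$ distinct odd components of $H_0-X$. Since $\Sigma_i$ is a connected subset of $V(H_0)$, at most $1+k\sigma_i$ components of $H_0-X$ meet $\Sigma_i$. Each of the remaining components just considered lies in $F_i\setminus\Sigma_i$. Its neighbors in $G$ then lie in $F_i$, and hence in $X_i\cup Z$. So it is an odd component of $G-(X_i\cup Z)$. By Theorem \ref{surplus},
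$$|X_i|+1-(k+1)\sigma_i\leq c_0\big(G-(X_i\cup Z)\big)\leq(1-\varepsilon)(|X_i|+2)-1.$$
That is, $\sigma_i\geq\eta(|X_i|+2)$.

Let $y_i=2+\sum_{h<i}\sigma_h$. For $i<m$ we have $y_i\leq|X_i|+2$, and so $y_{i+1}\geq(1+\eta)y_i$. Hence $y_m\geq2(1+\eta)^m$. Since $y_m\leq2+|B(o,j_m)|$, this contradicts (\ref{growth}).
\end{proof}

Lemma \ref{aug} involves only the edges of $M$ meeting $B(o,R(r))$. So it also holds in every $L$-model of $G$ with $L>R(r)$.

To {\em toggle} two distinct vertices $u$ and $w$ {\em inside} a set $B$ means to change the matching only on edges with both ends in $B$, in such a way that $u$ and $w$ change their status (exposed or covered) and no other vertex does.

\begin{Lemma}\label{toggle}
Let $M$ be a matching of an $L$-model of $G$ with $L>R(r+1)$, and let $0<\dist(u,w)\leq r$. If $B=B(u,R(r+1))$ contains no exposed vertex other than possibly $u$ and $w$, then $u$ and $w$ can be toggled inside $B$.
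\end{Lemma}
\begin{proof}
If $uw\in M$, delete this edge. Otherwise let $Z$ be the set of covered vertices among $u$ and $w$, and delete the edges of $M$ that meet $Z$. Now $B\setminus Z$ contains exactly two exposed vertices: each of $u$ and $w$ contributes either itself or its former partner. Both lie in $B(u,r+1)$. Lemma \ref{aug} gives an augmenting path in $B\setminus Z$, which must join these two vertices. After augmenting along it, the set of exposed vertices in $B$ is $Z$.
\end{proof}

The ball in Lemma \ref{toggle} grows with the distance between $u$ and $w$, so other exposed vertices may be in the way. We avoid them by moving one exposed vertex in small steps. Put
$$R_1=R(2),\qquad p=R_1+1,\qquad s=R(p+1)>p.$$
Let $H$ be an $L$-model with $L>s$. Choose a maximal set of vertices of $H$ with pairwise distances greater than $2s$, and call its members {\em centres}. For each vertex $v$, fix a nearest centre $\pi(v)$ and a shortest path $P_v$ from $v$ to $\pi(v)$. Its length is at most $2s$.

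\begin{Lemma}\label{centres}
Let $uw$ be an edge of $H$ with $\pi(u)\neq\pi(w)$, and let $M$ be a matching whose exposed vertices are all centres. Then $\pi(u)$ and $\pi(w)$ can be toggled inside $B(u,3s+1)$.
\end{Lemma}
\begin{proof}
If $z$ lies on $P_v$, then $\pi(v)$ is a nearest centre to $z$. So every other centre has distance greater than $s$ from $z$. In particular $\dist(w,\pi(u))>s$, and thus $P_u$ has length at least $s$. The same holds for $P_w$.

Let $z_0z_1\ldots z_m$ be the walk from $\pi(u)$ to $\pi(w)$ formed by $P_u$, $uw$ and $P_w$. For $p\leq i\leq m-p$, the vertex $z_i$ has distance greater than $R_1$ from every centre. Apply Lemma \ref{toggle} as follows. First toggle $z_0$ and $z_p$ inside $B(z_0,s)$, which contains no other centre. Next, for $i=p,\ldots,m-p-1$ in turn, toggle $z_i$ and $z_{i+1}$ inside $B(z_i,R_1)$; at that moment $z_i$ is the only exposed vertex of this ball. Finally toggle $z_m$ and $z_{m-p}$ inside $B(z_m,s)$. The net effect is to toggle $z_0$ and $z_m$, and all the balls used lie in $B(u,3s+1)$.
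\end{proof}

\section{Proof of Theorem \ref{main}}

Put $R_2=R(2s+1)$ and $R_3=R(2R_2)$. Let $H$ be an $L$-model of $G$, where $L>R_3$ will be specified later. Fix centres, $\pi$ and the paths $P_v$ as in Section 3.

We turn an arbitrary odd edge-set $J$ of $H$ into a matching $\Phi(J)$ in three stages. As in \cite{EL}, local operations are scheduled by a colouring. Colour the vertices of $H$, and also its edges, so that two objects of the same colour have distance greater than $10R_3$. Since $H$ is $k$-regular, the number of colours can be bounded in terms of $G$ and $t$. Colours are processed one after another. Operations belonging to one colour concern disjoint balls and are carried out simultaneously.

Whenever an operation allows a choice, we fix one in advance for each location and each possible restriction of the current matching to the edges meeting the ball concerned. None of these preparations depends on $J$.

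\textbf{Stage 1.} Start with the matching formed by those edges of $J$ that are adjacent to no other edge of $J$. For each vertex $o$, in the order of the colours, do the following: while $B(o,2R_2)$ contains two exposed vertices, augment along a path in $B(o,R_3)$. This is possible by Lemma \ref{aug}. Let $M_1$ be the resulting matching, $U$ its set of exposed vertices, and $K=J+M_1$.

Augmenting never exposes a vertex, so distinct vertices of $U$ have distance greater than $2R_2$. Since $J$ is odd, $U$ is exactly the set of vertices incident with an odd number of edges of $K$.

\textbf{Stage 2.} For each $v\in U$ that is not a centre, toggle $v$ and $\pi(v)$ inside $B(v,R_2)$. These balls are disjoint, so Lemma \ref{toggle} applies in each of them. Afterwards the set of exposed vertices is $\pi(U)$. Note that $\pi$ is injective on $U$.

\textbf{Stage 3.} For each edge $uw\in K$ with $\pi(u)\neq\pi(w)$, in the order of the colours, toggle $\pi(u)$ and $\pi(w)$ by Lemma \ref{centres}. Let $\Phi(J)$ be the final matching.

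\medskip
\textbf{Claim 1.} $\Phi(J)$ is a perfect matching. If $J$ is a perfect matching, then $\Phi(J)=J$.

In Stage 3, a centre $a$ is toggled once for each edge of $K$ leaving the finite set $\pi^{-1}(a)$. The number of these edges has the same parity as $|U\cap\pi^{-1}(a)|$. It is therefore odd exactly when $a$ is exposed after Stage 2. So no vertex is exposed at the end. If $J$ is a perfect matching, then $M_1=J$ and $U=K=\emptyset$, and no operation is performed. This proves Claim 1.

\medskip
\textbf{Claim 2.} There is an integer $\rho\geq10R_3$, depending only on $G$ and $t$, such that the edge of $\Phi(J)$ at a vertex $v$ is determined by the edges of $J$ inside $B(v,\rho)$.

The construction has a bounded number of rounds. In each round, the new status of an edge is determined by $J$ and the earlier matchings within a bounded distance of that edge. Claim 2 follows by induction on the rounds.

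\medskip
Put $\ell=k^{\rho+t+1}$, so that every ball of radius $\rho+t$ in $H$ has at most $\ell$ vertices. A ball of radius $\ell$ in $G$ contains only finitely many cycles, and each is a sum of cycles of length at most $t$. Choose $L\geq\ell$ so large that all these summands lie in the concentric ball of radius $L$. Then
\begin{equation}\label{local}
\text{every even edge-set inside a ball of radius $\ell$ in $H$ belongs to $\ZZ_t(H)$.}
\end{equation}

\textbf{Claim 3.} If $H$ is finite, then $J+\Phi(J)\in\ZZ_t(H)$.

For $v\in U$, let $D_v$ be the set of edges changed on account of $v$ in Stage 2. For $e\in K$, let $D_e$ be the set changed on account of $e$ in Stage 3. These sets are empty when no toggle is made. Then $\Phi(J)=M_1+\sum D_v+\sum D_e$, and hence
$$J+\Phi(J)=\sum_{v\in U}(D_v+P_v)+\sum_{uw\in K}\big(\{uw\}+P_u+P_w+D_{uw}\big).$$
Indeed, each $P_v$ occurs an even number of times on the right, because $U$ is the set of vertices of odd degree in $K$. The set of edges changed in a toggle has odd degree exactly at the two toggled vertices. So every bracket is an even set, and it lies inside a ball of radius $\rho$. Claim 3 now follows from (\ref{local}).

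\medskip
\textbf{Proof of (a).} By (\ref{local}), every cycle of length at most $\ell$ belongs to $\ZZ_t(H)$. This gives the necessity.

Conversely, let $M+M'=C_1+\cdots+C_m$, where the $C_i$ are cycles of length at most $t$. The sets $J_i=M+C_1+\cdots+C_i$ are odd. By Claim 1,
$$M=\Phi(J_0),\ \Phi(J_1),\ \ldots,\ \Phi(J_m)=M'$$
is a sequence of perfect matchings. By Claim 2, $\Phi(J_{i-1})$ and $\Phi(J_i)$ differ only at vertices within distance $\rho$ of $C_i$, and there are at most $\ell$ such vertices. Their difference therefore consists of at most $\ell$ disjoint alternating cycles, each of length at most $\ell$. Switching these cycles one at a time, we pass from $M$ to $M'$ in at most $\ell m$ steps.

\medskip
\textbf{Proof of (b).} Pair up the vertices of $H$, join each pair by a path, and add these paths. The sum is an odd edge-set. So the odd edge-sets form a coset of $\ZZ(H)$, which splits into $2^b$ cosets of $\ZZ_t(H)$. By Claims 1 and 3, each of the latter contains a perfect matching. By (a), the perfect matchings in one such coset form exactly one $\ell$-class.

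The graph $H$ has at most $k^tn\leq\ell n$ cycles of length at most $t$, and each is needed at most once in a sum. By (a), every class has diameter at most $\ell^2n$.

For the lower bound, let $M$ be a perfect matching and let $Q$ be a maximal set of vertices with pairwise distances greater than $2R_1$. Then $|Q|\geq n/\ell$. For each $u\in Q$, choose an edge $uw\notin M$, toggle $u$ and $w$ inside $B(u,R_1)$, and add $uw$. These balls are disjoint and have at most $\ell$ vertices each. So we obtain a perfect matching in the class of $M$ in which every vertex of $Q$ has a new partner. One switch changes the partners of at most $\ell$ vertices, so the distance from $M$ is at least $n/\ell^2$. \qed

\begin{proof}[Proof of Corollary \ref{tori}]
Let $\Lambda=q\Z^d$. For large $q$, every non-zero element of $\Lambda$ moves every vertex by more than $2L+1$, and $H=G/\Lambda$ is a connected $L$-model of $G$. By Theorem \ref{main}(b), it suffices to show that $b=d$.

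Choose a lift to $G$ of each vertex of $H$. An oriented edge $uv$ of $H$ lifts to an edge from the chosen lift of $u$ to a translate of the chosen lift of $v$. Call the translating element of $\Lambda$ its voltage. Summing voltages modulo $2\Lambda$ gives a linear map
$$\omega:\ZZ(H)\to\Lambda/2\Lambda\cong\Z_2^d,$$
whose coordinates are the winding parities. Since $G$ is connected, every element of $\Lambda$ is the total voltage of a closed walk at any given vertex. In particular $\omega$ is onto. Cycles of length at most $t$ lift to cycles, so $\ZZ_t(H)\subseteq\ker\omega$.

Conversely, let $D\in\ker\omega$. Since $H$ is connected, some closed walk traverses exactly the edges of $D$ an odd number of times. Its total voltage is $2\lambda$ for some $\lambda\in\Lambda$. Append two copies of a closed walk of voltage $-\lambda$. The new walk still gives $D$ modulo 2, and it lifts to a closed walk in $G$. As $\ZZ(G)=\ZZ_t(G)$, projection yields $D\in\ZZ_t(H)$. Hence $\ker\omega=\ZZ_t(H)$ and $b=d$.
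\end{proof}

\begin{proof}[Proof of Corollary \ref{borel}]
The group $\Gamma$ contains a subgroup $\langle a_1,a_2\rangle\cong\Z^2$. The Schreier graph of every free Borel action of $\Z^2$, with respect to the standard generators, has a Borel perfect matching \cite{GJKS,Weilacher}. So the space is partitioned in a Borel way into pairs of the form $\{y,a_iy\}$. Write each $a_i$ as a fixed word in the given generators of $\Gamma$, and join each pair by the corresponding walk. Every edge lies on boundedly many of these walks, and their sum modulo 2 is a Borel odd edge-set $J$.

Each component of the Schreier graph of $\Gamma$ is a copy of its Cayley graph, which is a non-bipartite lattice. The centres and the colourings used in the construction of $\Phi$ can be chosen Borel \cite{KST}. All remaining choices are among finitely many possibilities in a bounded ball, and can be made using a fixed enumeration of $\Gamma$. Thus $\Phi(J)$ is Borel, and it is a perfect matching by Claim 1.
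\end{proof}

\end{document}
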